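\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{\bf Remark}

\begin{document}

\title[On a theorem of Dolbeault, Tomassini and Zaitsev]{On the Levi-flat filling theorem of Dolbeault, Tomassini and Zaitsev}
\author{Claude}
\date{Autonomous unpublished manuscript}

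\begin{abstract}
We give a short proof of the theorem of Dolbeault, Tomassini and Zaitsev on the existence of a possibly singular Levi-flat hypersurface with a given compact boundary $S\subset\C^n$, $n\ge3$. After a real blow-up of the complex points, the CR orbits of $S$ form a nonsingular foliation, and Reeb stability turns it into a smooth family of spheres over a closed interval. Each sphere bounds a complex variety by the Harvey--Lawson theorem. We show directly that the union of these varieties solves the problem, without repeating the Harvey--Lawson construction with a parameter.
\end{abstract}

\maketitle

\section{Introduction}

Which compact real submanifolds $S\subset\C^n$ of codimension $2$ bound a Levi-flat hypersurface? For $n=2$ the question goes back to Bishop \cite{Bi} and to Bedford and Gaveau \cite{BeG}. For $n\ge3$, Dolbeault, Tomassini and Zaitsev \cite{DTZ1} obtained a possibly singular solution without any convexity assumption. More regular solutions have since been found under additional hypotheses: for graphs over strongly convex hypersurfaces \cite{DTZ2}, for real-analytic CR images of hypersurfaces of $\C^{n-1}\times\R$ \cite{LNR}, and for submanifolds of strongly pseudoconvex boundaries \cite{FHYZ}. For the general theorem we know of no proof besides the original one. The purpose of this paper is to give a simpler one.

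We first fix the terminology. Smooth means $C^\infty$. For $q\in S$ put $H_q=T_qS\cap iT_qS$. Either $H_q=T_qS$, and $q$ is a \emph{complex point}, or $\dim_\C H_q=n-2$, and $S$ is a CR manifold near $q$. In the second case $S$ is \emph{nonminimal} at $q$ if some submanifold $L\subset S$ of positive codimension passes through $q$ and satisfies $H|_L\subset TL$. A complex point is \emph{flat and elliptic} if, in suitable holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ centred there, $S$ is given by
\begin{equation}\label{ell}
w=\varphi(z)=Q(z)+O(|z|^3),
\end{equation}
where $Q$ is a real-valued, positive definite quadratic form on $\C^{n-1}=\R^{2n-2}$. We write $\Hm^d$ for Hausdorff measure, $[M]$ for the current of integration over $M$, and $\langle dT,\psi\rangle=\langle T,d\psi\rangle$ for the boundary of a current.

\begin{Def}
A closed set $M\subset\R\times\C^n\subset\C^{n+1}$ is a \emph{$d$-subvariety} if it has locally finite $\Hm^d$-measure and becomes an oriented smooth $d$-dimensional submanifold after the removal of a closed $\Hm^d$-null set. It is \emph{Levi-flat} if its regular part is a Levi-flat CR submanifold.
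\end{Def}

\begin{Thm}[{\cite[Theorem 1.3]{DTZ1}}]\label{main}
Let $n\ge3$ and let $S$ be a smooth, compact, connected submanifold of $\C^n$ of real codimension $2$. Assume that
\begin{enumerate}
\item[(i)] no CR point of $S$ is minimal;
\item[(ii)] $S$ has complex points, and all of them are flat and elliptic;
\item[(iii)] no complex manifold of dimension $n-2$ lies in $S$.
\end{enumerate}
Then $S$ is homeomorphic to a sphere and has exactly two complex points. Moreover, $[0,1]\times\C^n$ contains a smooth submanifold $\wt S$ and a Levi-flat $(2n-1)$-subvariety $\wt M$ of $\R\times\C^n$ such that $d[\wt M]=[\wt S]$ and the projection to $\C^n$ maps $\wt S$ diffeomorphically onto $S$.
\end{Thm}

We keep the plan of \cite{DTZ1}: foliate $S$ by spheres, fill each sphere, and take for $\wt S$ the graph of a first integral. We also rely on the same two classical results, Reeb stability and the Harvey--Lawson theorem. Of the latter we need only the statement for a single manifold, without boundary regularity. There are two simplifications.

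The first concerns the complex points. In \cite{DTZ1} the nearby orbits are shown to be compact by asymptotic estimates, path lifting and a monodromy argument, and they are filled by a separate construction. We observe that in polar coordinates the foliation is smooth up to $r=0$, with $\{r=0\}$ as a leaf. Reeb stability then applies at once. After a rescaling, the complex points become ordinary members of the family of spheres and need no further attention. Blowing up is a classical way to study a centre of a Pfaffian form (on such centres see \cite{R,Mo}), and dilations appear in \cite{DTZ1,FHYZ} as a means of obtaining estimates.

The second concerns the filling. Following \cite{Do}, the proof in \cite{DTZ1} goes through the Harvey--Lawson construction with a parameter: a defining function is built from a Laurent series, its divisor is continued across the projected boundary, boundary regularity is established, and different projections are glued. Here the solution is \emph{defined} as the union of the individual fillings, so nothing has to be continued or glued. Locally this union lies in the zero set of a monic polynomial with smooth coefficients (Lemma~\ref{equation}), and its properties follow from that. The power sums and the jump relation used for this lemma come from \cite{HaL}.

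Two points get a fuller treatment than in \cite{DTZ1}. Foliation theory alone does not prevent $S$ from being a real projective space with one complex point and a one-sided leaf; Lemma~\ref{proj} excludes this. Also, a bound on the volumes of the slices does not by itself bound the volume of their union; Lemma~\ref{roots} provides the additional estimate.

Sections 2 and 3 describe $S$. Section 4 deals with the filling of a smooth family of boundaries, and Section 5 contains the proof of Theorem~\ref{main}.

\section{Local analysis of the CR orbits.}

In Sections 2 and 3, $S$ satisfies the assumptions of Theorem~\ref{main}. We denote by $S_0$ the open set of its non-complex points and by $\Sp$ the unit sphere of $\C^{n-1}$. A submanifold with complex tangent spaces is a complex manifold. Hence, by (iii), \emph{the distribution $H$ on $S_0$ has no integral manifold of dimension $2n-4$}.

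\subsection{CR points.}
The following argument is a special case of the one behind Sussmann's orbit theorem \cite{Su}.

\begin{Lem}\label{fol}
$S_0$ carries a smooth foliation $\F$ of codimension one whose tangent bundle $E$ contains $H$.
\end{Lem}

\begin{proof}
Call a hypersurface $L\subset S_0$ a \emph{plaque} if $H|_L\subset TL$. By (i) and (iii), each $q\in S_0$ lies on a plaque. Two plaques through $q$ are tangent at $q$, for otherwise their intersection near $q$ would be an integral manifold of $H$. So the tangent spaces of the plaques define a hyperplane field $E\supset H$, with an integral hypersurface through every point. By the Frobenius theorem it suffices to show that $E$ is smooth.

Let $G$ be the group generated by the flows of compactly supported sections of $H$. These sections are tangent to all plaques, so $G$ preserves $E$. If $(g_*H)_q\ne H_q$ for some $g\in G$, then $E=H+g_*H$ near $q$, and $E$ is smooth there.

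Suppose instead that $g_*H=H$ at $q$ for all $g\in G$. As $G$ is a group, the same holds at every point of the orbit $Gq$. Let $g^1,\dots,g^{2n-4}$ be the flows of sections of $H$ that form a basis at $q$. Then
$$s\mapsto g^1_{s_1}\circ\dots\circ g^{2n-4}_{s_{2n-4}}(q)$$
is an immersion near $s=0$, and all its partial derivatives lie in $H$. This contradicts (iii).
\end{proof}

\subsection{Complex points.}
Near a complex point $p$ we write $S$ in the form \eqref{ell} and use $z$ as a chart on $S$.

\begin{Lem}\label{polar}
The complex point $p$ is isolated. In polar coordinates $z=rx$, $x\in\Sp$, the foliation $\F$ extends to a smooth foliation of $[0,\varepsilon)\times\Sp$ having $\{0\}\times\Sp$ as a leaf.
\end{Lem}

\begin{proof}
A vector $X$ lies in $H$ exactly when $d\varphi(iX)=i\,d\varphi(X)$, so $H=\ker\db\varphi$. The function $\varphi_r(z)=r^{-2}\varphi(rz)$ is smooth in $(r,z)$ up to $r=0$, with $\varphi_0=Q$, and $\db Q\ne0$ on $\Sp$. Hence, for small $r\ge0$, $H^r=\ker\db\varphi_r$ is a field of complex hyperplanes of $\C^{n-1}$ near $\Sp$, depending smoothly on $r$. For $r>0$ we have $H^r_z=H_{rz}$, so $p$ is isolated.

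Choose locally a nowhere vanishing section $X^r$ of $H^r$, smooth in $(r,z)$, and put
$$E^r=H^r+\R\,[X^r,iX^r].$$
Now $H^0$ is the complex tangent bundle of the level sets of $Q$. These are strongly pseudoconvex, so $E^0=\ker dQ$. Therefore, for small $r$, $E^r$ is a field of real hyperplanes, smooth in $(r,z)$ and transversal to the radial direction. For $r>0$ we have $E^r_z=E_{rz}$, because $E$ is involutive and contains $H$. In particular $E^r$ does not depend on the choice of $X^r$.

For $x\in\Sp$ let $\theta_{r,x}$ be the real linear form with kernel $E^r_x$ and $\theta_{r,x}(x)=1$. A tangent vector $(\dot r,\dot x)$ at $(r,x)$ corresponds to $\dot z=\dot r x+r\dot x$. Thus $\F$ is given by
$$\dot r+r\,\theta_{r,x}(\dot x)=0 .$$
The left-hand side is a nowhere vanishing $1$-form, smooth up to $r=0$, where it equals $dr$. It is integrable by continuity.
\end{proof}

\section{Global consequences of the local structure.}

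\subsection{A topological obstruction.}
The next lemma is proved by Massey's method \cite{Ma}, which uses the cohomology ring of the boundary of a tubular neighbourhood.

\begin{Lem}\label{proj}
Let $m\ge4$ be even. No compact smooth $m$-dimensional submanifold $X\subset\R^{m+2}$ is doubly covered by a topological sphere.
\end{Lem}

\begin{proof}
Suppose that $X$ is. The deck transformation has no fixed point, hence has degree $-1$. So $X$ is not orientable, and the generator $a$ of $H^1(X;\Z_2)=\Z_2$ is the first Stiefel--Whitney class of the normal bundle. The classifying map $X\to\R P^\infty$ of the covering has an $m$-sphere as homotopy fibre, so in cohomology it is bijective in degrees $<m$ and injective in degree $m$. Hence $a^m\ne0$ and, with integer coefficients twisted by $a$, $H^2(X;\Z^a)=H^2(\R P^\infty;\Z^a)=0$.

Let $Y\to X$ be the normal circle bundle, realized as the boundary of a tubular neighbourhood. Its Euler class lies in $H^2(X;\Z^a)=0$, so it has a section $s$. Let $u_\pm\in H^1(Y;\Z_2)$ be dual to the disjoint hypersurfaces $\pm s(X)$. The normal line bundle of each of them in $Y$ has class $a$. Therefore
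$$u_\pm^{m+1}[Y]=a^m[X]\ne0,\qquad u_+u_-=0,$$
and in particular $u_+\ne u_-$. Both classes are nonzero on the fibre. There is no third such class, since any two differ by an element of $H^1(X;\Z_2)$.

The linking number with $X$ modulo $2$ is nonzero on the fibre, so on $Y$ it equals $u_+$ or $u_-$. But it is defined on the whole complement of $X$ in $\R^{m+2}\cup\{\infty\}$, where $Y$ bounds. Its $(m+1)$-st power thus vanishes on $[Y]$, a contradiction.
\end{proof}

\subsection{The family of spheres.}
We use Reeb's global stability theorem in the following form (\cite{R}; see \cite[\S\S6.1--6.2]{CaC}).

\begin{Thm}[Reeb]\label{reeb}
Let a compact connected manifold with nonempty boundary carry a smooth, transversely orientable foliation of codimension one, tangent to the boundary. If some leaf $L$ is compact and simply connected, then the manifold is diffeomorphic to $[0,1]\times L$, with leaves $\{t\}\times L$.
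\end{Thm}

A submanifold of $\C^n$ of dimension $2n-3$ is \emph{maximally complex} if each tangent space contains a complex subspace of dimension $n-2$ or, equivalently, lies in a complex hyperplane. The leaves of $\F$ are maximally complex. Fix a smooth bijection $\chi\colon[0,1]\to[0,1]$ with $\chi'>0$ on $(0,1)$, all of whose derivatives vanish at $0$ and $1$.

\begin{Pro}\label{spheres}
$S$ is a topological sphere with exactly two complex points $p_0,p_1$. There is a smooth map $f\colon[0,1]\times\Sp\to\C^n$ such that:
\begin{enumerate}
\item[(a)] for every $t\in[0,1]$, including $t=0$ and $t=1$, the map $f(t,\cdot)$ is an embedding with maximally complex image;
\item[(b)] $F(t,x)=(1-t)p_0+tp_1+t(1-t)f(t,x)$ maps $(0,1)\times\Sp$ diffeomorphically onto $S_0$;
\item[(c)] the function $\nu\colon S\to[0,1]$ defined by $\nu(F(t,x))=\chi(t)$ is smooth.
\end{enumerate}
\end{Pro}

\begin{proof}
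The complex points form a closed discrete set, hence a finite one. Using polar coordinates, replace each of them by a copy of $\Sp$. This gives a compact connected manifold $\wh S$ with nonempty boundary, and a smooth map $\wh S\to S$ collapsing each boundary sphere. By Lemma~\ref{polar}, $\F$ extends to $\wh S$ with the boundary spheres as leaves. They are simply connected since $n\ge3$.

Suppose this foliation is not transversely orientable. The double covering that orients it is connected and is trivial near each boundary sphere. By Theorem~\ref{reeb} it is $[0,1]\times\Sp$. Collapsing its two ends gives a double covering of $S$ by a sphere, contrary to Lemma~\ref{proj}.

Theorem~\ref{reeb} therefore identifies $\wh S$ itself with $[0,1]\times\Sp$. So $S$ has two complex points and is homeomorphic to the suspension of $\Sp$, which is a sphere. Let $F\colon[0,1]\times\Sp\to S$ be the collapsing map, with $F(j,\cdot)=p_j$. The smooth map $F-(1-t)p_0-tp_1$ vanishes for $t=0,1$, so it equals $t(1-t)f$ with $f$ smooth. This gives (b), and also (a) for $0<t<1$.

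Near $t=0$, in the chart $z$, we have $F(t,x)=r(t,x)\,y(t,x)$, where $(r,y)$ are the polar coordinates. Here $r(0,x)=0$, $\partial_tr(0,x)>0$, and $y(0,\cdot)$ is a diffeomorphism of $\Sp$. Thus $\partial_tF(0,x)=\partial_tr(0,x)\,y(0,x)$ embeds $\Sp$ as a star-shaped hypersurface in the complex hyperplane $T_{p_0}S$. Since $f(0,\cdot)=\partial_tF(0,\cdot)+p_0-p_1$, (a) holds for $t=0$, and in the same way for $t=1$.

Finally, near $p_j$ the function $\nu-j$ is smooth in polar coordinates and vanishes to infinite order at $r=0$. Hence it is smooth in $z$.
\end{proof}

\section{On smooth families of maximally complex boundaries.}

\subsection{Statement of the result.}
We quote the theorem of Harvey and Lawson \cite{HaL} for one connected manifold. For the elementary facts on analytic sets used below, see \cite{Ch}.

\begin{Thm}[Harvey--Lawson]\label{HL}
Let $L\subset\C^n$, $n\ge3$, be a smooth, compact, connected, oriented, maximally complex submanifold of dimension $2n-3$. Then $\C^n\setminus L$ contains a unique closed irreducible complex hypersurface $V$ which is bounded, has finite volume, and satisfies $d[V]=\pm[L]$ in $\C^n$.
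\end{Thm}

In this section $f\colon[0,1]\times\Sp\to\C^n$ is any smooth map with property (a) of Proposition~\ref{spheres}. Let $N_t=f(t,\Sp)$, and let $V_t$ be the hypersurface which Theorem~\ref{HL} attaches to $N_t$. Let $N$, $R$ and $Z$ be the subsets of $[0,1]\times\C^n$ whose slices over $t$ are $N_t$, $\Reg V_t$ and $\Sing V_t$ respectively. Put $M=N\cup R\cup Z$.

Let $\omega$ be the standard K\"ahler form, and choose $\eta$ with $d\eta=\omega^{n-1}/(n-1)!$. By Wirtinger's formula, $0<\vol V_t=\pm\int_{N_t}\eta$. The integral is continuous in $t$, so the sign is constant. Hence we can orient $\Sp$ so that
\begin{equation}\label{vol}
d[V_t]=[N_t],\qquad 0<\vol V_t=\int_{N_t}\eta\le C\qquad(0\le t\le1).
\end{equation}

\begin{Thm}\label{family}
\leavevmode
\begin{enumerate}
\item[(a)] $M$ and $N\cup Z$ are compact, and $R$ is a smooth $(2n-1)$-dimensional submanifold of $[0,1]\times\C^n$ on which $t$ is a submersion.
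\item[(b)] $Z$ is covered by countably many submanifolds of dimension $2n-3$.
\item[(c)] $\Hm^{2n-1}(R)<\infty$.
\end{enumerate}
\end{Thm}

\subsection{Local equations.}
Fix $(t_0,q)\in[0,1]\times\C^n$. Call a complex line through $q$ \emph{admissible} if it misses $N_{t_0}\setminus\{q\}$ and, in case $q\in N_{t_0}$, is transversal to the complex hyperplane containing $T_qN_{t_0}$. The lines through $q$ form a manifold of real dimension $2n-2>\dim N_{t_0}$, so almost all of them are admissible.

\begin{Lem}\label{equation}
Let $(z,w)\in\C^{n-1}\times\C$ be complex affine coordinates centred at $q$, with admissible $w$-axis. There are a neighbourhood $U=J\times B$ of $(t_0,0)$ in $[0,1]\times\C^{n-1}$, with $B$ a ball, and a monic polynomial $P(t,z,w)$ in $w$ with coefficients in $C^\infty(U)$, such that $P(t,\cdot)$ vanishes on $V_t\cap(B\times\C)$ for every $t\in J$.

If $q\notin N_{t_0}$, then in addition each $P(t,\cdot)$ is holomorphic, has no other zeros, and has a discriminant $D(t,\cdot)\not\equiv0$.
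\end{Lem}

\begin{proof}
Let $\pr(z,w)=z$, and let $\db$ act in $z$ only. For $k\ge0$ consider the compactly supported distribution $c_{k,t}=\pr_*(w^k[V_t])$ on $\C^{n-1}$. Over the complement of $\pr(N_t)$ the map $\pr|_{V_t}$ is proper, hence a finite branched covering. If $w_j(t,z)$ are its sheets, then $c_{k,t}=\sum_jw_j^k$ there. The polynomial
\begin{equation}\label{P}
\prod\nolimits_j\bigl(w-w_j(t,z)\bigr)
\end{equation}
has degree $c_0$, and by Newton's identities its coefficients are polynomials in $c_1,\dots,c_{c_0}$. So we have to study the smoothness of the $c_k$ in $(t,z)$. If $\psi$ is a form of type $(n-1,n-2)$ on $\C^{n-1}$, then $dw\wedge\pr^*\psi$ vanishes on $V_t$, and \eqref{vol} gives
\begin{equation}\label{dbar}
\langle c_{k,t},\db\psi\rangle=\int_{V_t}d(w^k\pr^*\psi)=\int_{N_t}w^k\pr^*\psi .
\end{equation}

We shall use the following remark.

\smallskip
$(*)$ \emph{Let $u_t$ be compactly supported distributions on $\C^{n-1}$ such that $\langle u_t,\db\psi\rangle$ is jointly smooth in $t$ and in any parameters on which $\psi$ depends smoothly. If $\db u_t$ is smooth in $(t,z)$ near $(t_0,0)$, then so is $u_t$.}
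\smallskip

Indeed, the Bochner--Martinelli formula reads $u_t=\sum_jK_j*\partial u_t/\partial\bar z_j$, with kernels $K_j$ that are locally integrable and smooth off the origin. By a cut-off in $z$, split $\db u_t$ into a part which is smooth in $(t,z)$ and a part which vanishes near $z=0$. The convolution of the first part is smooth. For $z$ near $0$, that of the second is the value of $\db u_t$ on a form depending smoothly on $z$, so it is smooth too.

\smallskip
\emph{Case $q\notin N_{t_0}$.} For small $U$, the sets $\pr(N_t)$, $t\in J$, miss $B$. Then $\db c_k=0$ on $U$. By \eqref{dbar} and $(*)$ each $c_k$ is smooth near $(t_0,0)$. In particular the integer $c_0$ is constant there, and \eqref{P} is the required polynomial.

\smallskip
\emph{Case $q\in N_{t_0}$.} The map $(t,z,w)\mapsto(t,z)$, restricted to the compact manifold $N$, takes the value $(t_0,0)$ only once and is an immersion at that point. So the part of $N$ over a small $U$ is the graph of a smooth function $h$ on a hypersurface $\Sigma=\{\rho=0\}\subset U$ with $d_z\rho\ne0$. Choose the sign of $\rho$ so that $\pr(N_t)\cap B$ is oriented as the boundary of $\Omega_t=\{\rho(t,\cdot)<0\}$.

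We extend $h$ to $U$ so that $\db h$ vanishes to infinite order on $\Sigma$. This is the usual construction for CR functions (cf.\ \cite[\S2.3]{Ho}). Since $N_t$ is maximally complex, any extension satisfies
$$\db h=\rho^{l-1}g\,\db\rho+O(\rho^l)$$
with $l=1$ and some smooth $g$. Subtracting $g\rho^l/l$ from $h$ gives $\db h=\rho^l\alpha$. Applying $\db$ shows that $\db\rho\wedge\alpha=0$ on $\Sigma$, which is the displayed condition for $l+1$. Borel's lemma completes the construction.

For $\psi$ supported in $B$, Stokes' formula turns the last integral in \eqref{dbar} into $\int_{\Omega_t}\db(h^k\psi)$. This means that
$$\db\bigl(c_{k,t}-\one_{\Omega_t}h^k\bigr)=-\one_{\Omega_t}\db(h^k)\quad\text{on }B,$$
and the right-hand side is smooth on $U$. Apply $(*)$ to $u_t=c_{k,t}-\kappa\one_{\Omega_t}h^k$, where $\kappa\in C_c^\infty(B)$ equals $1$ near $0$. We find that, near $(t_0,0)$, $c_k$ agrees with the smooth function $u$ on $\{\rho>0\}$ and with the smooth function $u+h^k$ on $\{\rho<0\}$.

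Hence, after shrinking $U$, the degree of \eqref{P} is constant on each side of $\Sigma$, and \eqref{P} extends from that side to a monic polynomial $P_\pm$ with coefficients in $C^\infty(U)$. The product $P=P_+P_-$ vanishes at the points of $V_t$ lying over $B\setminus\pr(N_t)$. These points are dense in $V_t\cap(B\times\C)$. Indeed, a fibre of $\pr|_{V_t}$ over $B$ is a bounded analytic subset of a line with at most one point removed, so it is discrete, and therefore $\pr|_{V_t}$ is open over $B$.
\end{proof}

\subsection{Variation of the roots.}
The next lemma is a weak form of a theorem of Parusi\'nski and Rainer \cite{PR}. We prove it directly by piecewise Taylor approximation, a technique of Yomdin (see \cite{YC}), and a telescoping sum of the kind used by Dolzhenko in rational approximation.

\begin{Lem}\label{roots}
Let $J$ be a compact interval, and let $P(t,w)$ be a monic polynomial of degree $d$ in $w$ with smooth coefficient vector $a\colon J\to\C^d$. Then
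$$\int_\R\#\{(t,w)\in J\times\C: P(t,w)=0,\ \re w=c\}\,dc\le C,$$
where $C$ depends only on $d$, $J$ and a bound for $\|a\|_{C^{d+1}}$.
\end{Lem}

\begin{proof}
We may assume $d\ge1$. For $b\in\C^d$ let $\xi_1(b)\le\dots\le\xi_d(b)$ be the real parts of the roots of the monic polynomial with coefficients $b$. These functions are semialgebraic. Like the roots, they are H\"older continuous with exponent $1/d$ on bounded sets \cite[Appendix A]{Os}. The variation of a continuous function $y$ equals $\int\#y^{-1}(c)\,dc$ (Banach's formula). So it suffices to bound the variation of $y=\xi\circ a$ for each $\xi=\xi_j$.

For $k\ge0$ divide $J$ into $2^k$ equal intervals. On each of them let $a_k$ be the Taylor polynomial of $a$ of degree $d$ at the left endpoint. Put $y_k=\xi\circ a_k$ and $y_{-1}=\xi(0)=0$. Since $|a-a_k|\le C2^{-k(d+1)}$, we have
$$y=\sum_{k\ge0}(y_k-y_{k-1}),\qquad |y_k-y_{k-1}|\le C2^{-k-k/d}.$$
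On each of the $2^k$ intervals, $y_k-y_{k-1}$ has the form $\xi\circ b-\xi\circ \tilde b$ with polynomial maps $b,\tilde b\colon\R\to\C^d$ of degree at most $d$. These functions form a single semialgebraic family. By the monotonicity and uniform finiteness theorems \cite[Chapter 3]{vdD}, the number of their intervals of monotonicity is bounded in terms of $d$. Thus $J$ splits into at most $C2^k$ intervals on which $y_k-y_{k-1}$ is monotone. Its variation, jumps included, is therefore at most $C2^{-k/d}$. Summing over $k$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{family}.}
(a) By the maximum principle, a closed ball containing all $N_t$ contains all $V_t$. So $M$ is bounded. Near a point outside the compact set $N$, Lemma~\ref{equation} gives a smooth function $P$ such that $P(t,\cdot)$ is a reduced holomorphic equation of $V_t$. There
$$M=\{P=0\},\qquad Z=\{P=0,\ d_{z,w}P=0\}.$$
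Hence $M$ and $N\cup Z$ are closed. The assertion on $R$ follows from the implicit function theorem.

(b) In the same neighbourhood, both $P$ and its discriminant $D$ vanish on $Z$. Recall that $P$ is monic and that $D(t,\cdot)$ is holomorphic and not identically zero. So for each point of $Z$ there are an integer $k\ge0$ and a multi-index $\gamma$ such that, at this point,
$$\partial_w^kP=\partial_z^\gamma D=0,\qquad \partial_w^{k+1}P\ne0,\qquad d_z\partial_z^\gamma D\ne0.$$
As $D$ does not involve $w$, for each $(k,\gamma)$ these conditions define a submanifold of real codimension $4$ in $[0,1]\times\C^n$.

(c) Since $M$ is compact, it suffices to consider the part $R'$ of $R$ in a small neighbourhood of a point $(t_0,q)$. Choose complex affine coordinates centred at $q$ all of whose $n$ axes are admissible. By the area formula, the volume of $R'$ is at most a constant times the sum of the integrals
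$$I_\lambda=\int_{\R^{2n-1}}\#\bigl(R'\cap\lambda^{-1}(y)\bigr)\,dy$$
over the real coordinate projections $\lambda\colon\R\times\R^{2n}\to\R^{2n-1}$.

If $\lambda$ retains $t$, then $I_\lambda\le C\int_0^1\vol V_t\,dt<\infty$ by Fubini's theorem and \eqref{vol}. Otherwise $\lambda$ omits $t$ and one other real coordinate. After renaming the coordinates, and replacing $w$ by $iw$ if necessary, this other coordinate is $\im w$, so that $\lambda=(z,\re w)$. Take $P$ and $U=J\times B$ from Lemma~\ref{equation}. We may assume that $J$ is a compact interval, that the coefficients of $P$ are smooth on $\overline U$, and that $R'\subset U\times\C$. Then $R'\subset\{P=0\}$. Lemma~\ref{roots} bounds the integral with respect to $\re w$ uniformly in $z\in B$, so $I_\lambda<\infty$. \qed

\section{On the Levi-flat subvariety and its boundary.}

We need two standard facts on flat currents \cite[4.1.20, 4.1.31]{Fe}. By the \emph{support theorem}, a locally flat $k$-dimensional current in an open set vanishes if its support is $\Hm^k$-null. By the \emph{constancy theorem}, a flat $k$-cycle supported on a compact connected oriented $k$-dimensional submanifold is a constant multiple of that submanifold.

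\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is part of Proposition~\ref{spheres}. Take $f$ and $\nu$ from that proposition, form $N,R,Z,M$ as in Section 4, and put
$$\Phi(t,\zeta)=\bigl(\chi(t),\ (1-t)p_0+tp_1+t(1-t)\zeta\bigr),\qquad (t,\zeta)\in[0,1]\times\C^n.$$
The smooth map $\Phi$ sends the slices $t=0$ and $t=1$ to the points $(0,p_0)$ and $(1,p_1)$. It restricts to a diffeomorphism of $(0,1)\times\C^n$ which is complex affine on each slice. Define
$$\wt S=\Phi(N),\qquad \wt M=\Phi(M),\qquad \sigma=\Phi(N\cup Z).$$
Then $\wt S=\{(\nu(q),q):q\in S\}$ is a smooth submanifold which projects diffeomorphically onto $S$.

By Theorem~\ref{family}, $\wt M$ and $\sigma$ are compact, and
$$\Hm^{2n-1}(\wt M)<\infty,\qquad \Hm^{2n-2}(\sigma\setminus\wt S)=0,\qquad \Hm^{2n-1}(\sigma)=0 .$$
Moreover $\wt M\setminus\sigma=\Phi(R\cap\{0<t<1\})$ is a smooth manifold of dimension $2n-1$, on which the coordinate $s$ of the factor $\R$ is a submersion. The fibres of $s$ are complex manifolds of dimension $n-1$, so this manifold is Levi-flat. By continuity $\wt M$ is also Levi-flat at any regular point that lies in $\sigma$. We orient $\wt M\setminus\sigma$ and the sphere $\wt S$ by the orientations of their slices, followed by $ds$. Thus $\wt M$ is a Levi-flat $(2n-1)$-subvariety.

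It remains to find its boundary. The current $[\wt M]$ is rectifiable, so $d[\wt M]$ is a flat $(2n-2)$-cycle. By Stokes' formula it is supported in $\sigma$, and by the support theorem it vanishes outside $\wt S$. By the constancy theorem, $d[\wt M]=c\,[\wt S]$ for some $c\in\R$. For $0<s<1$, the slices $\wt V_s$ of $\wt M\setminus\wt S$ and $\wt S_s$ of $\wt S$ satisfy $d[\wt V_s]=[\wt S_s]$ by \eqref{vol}. Testing on $\eta\wedge ds$ we get
$$c\int_{\wt S}\eta\wedge ds=\int_{\wt M}d\eta\wedge ds=\int_0^1\vol\wt V_s\,ds=\int_0^1\Bigl(\int_{\wt S_s}\eta\Bigr)ds=\int_{\wt S}\eta\wedge ds .$$
The middle term is positive. Hence $c=1$.
\end{proof}

\begin{Rem}
The proof also shows that the slices $\wt V_s$ are irreducible and that the singular set of $\wt M\setminus\wt S$ has Hausdorff dimension at most $2n-3$, as stated in \cite[Theorem 1.4]{DTZ1}. The supplementary results of that paper on boundary regularity and uniqueness are neither used nor reproved here.
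\end{Rem}

\begin{thebibliography}{FHYZ}

\bibitem[BeG]{BeG} E. Bedford and B. Gaveau, \emph{Envelopes of holomorphy of certain $2$-spheres in $\C^2$}, Amer. J. Math. \textbf{105} (1983), 975--1009.

\bibitem[Bi]{Bi} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem[CaC]{CaC} A. Candel and L. Conlon, \emph{Foliations I}, Grad. Stud. Math. \textbf{23}, Amer. Math. Soc., 2000.

\bibitem[Ch]{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[Do]{Do} P. Dolbeault, \emph{Sur les cha\^{\i}nes maximalement complexes de bord donn\'e}, Proc. Sympos. Pure Math. \textbf{44} (1986), 171--205.

\bibitem[DTZ1]{DTZ1} P. Dolbeault, G. Tomassini and D. Zaitsev, \emph{On Levi-flat hypersurfaces with prescribed boundary}, Pure Appl. Math. Q. \textbf{6} (2010), 725--753; arXiv:0904.0481.

\bibitem[DTZ2]{DTZ2} P. Dolbeault, G. Tomassini and D. Zaitsev, \emph{Boundary problem for Levi flat graphs}, Indiana Univ. Math. J. \textbf{60} (2011), 161--170; arXiv:0912.1332.

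\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[FHYZ]{FHYZ} H. Fang, X. Huang, W. Yin and Z. Zhou, \emph{Bounding smooth Levi-flat hypersurfaces in a Stein manifold}, arXiv:2409.08470.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[HaL]{HaL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[LNR]{LNR} J. Lebl, A. Noell and S. Ravisankar, \emph{On the Levi-flat Plateau problem}, arXiv:1809.01276.

\bibitem[Ma]{Ma} W. S. Massey, \emph{On the imbeddability of the real projective spaces in Euclidean space}, Pacific J. Math. \textbf{9} (1959), 783--789.

\bibitem[Mo]{Mo} R. Moussu, \emph{Sur l'existence d'int\'egrales premi\`eres pour un germe de forme de Pfaff}, Ann. Inst. Fourier \textbf{26} (1976), no.~2, 171--220.

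\bibitem[Os]{Os} A. M. Ostrowski, \emph{Solution of equations and systems of equations}, 2nd ed., Academic Press, 1966.

\bibitem[PR]{PR} A. Parusi\'nski and A. Rainer, \emph{Regularity of roots of polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 481--517; arXiv:1309.2151.

\bibitem[R]{R} G. Reeb, \emph{Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees}, Actualit\'es Sci. Ind. \textbf{1183}, Hermann, 1952.

\bibitem[Su]{Su} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
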